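# Nonlinear stability of broadband optical pulses in four-state atomic systems and Kerr media

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear stability of partially coherent light is studied within the wave-kinetic description. For a Lorentzian spectrum, with arbitrary nonlinear dispersion and delay in the nonlinear index, a conserved functional is found. It shows that above the linear threshold bandwidth, small localized perturbations stay small for as long as the intensity is smooth. For a Kerr nonlinearity and a general spectrum, the Penrose condition is shown to imply that solutions exist at all distances, and that a localized perturbation of any size is amplified by at most a fixed factor. For positive spectra, the condition is also necessary for such a bound.

---

Modulational instability limits the distance over which intense light can be sent through a nonlinear medium, and partial coherence is a well-known remedy [1,2]. The same problem arises for ocean waves [3]. Marklund *et al.* [4] showed that a Lorentzian spectrum lowers the growth rate in Raman excited four-state atomic systems, and Assaubay *et al.* [5] made a similar analysis of the Hirota equation. For the focusing Kerr problem in one dimension, linear Landau damping holds under a Penrose condition [6]. These linear results leave open whether a perturbation of finite amplitude can grow over a long distance. The best nonlinear result known to us for this problem is due to Athanassoulis [7], who showed that a periodic perturbation of size $\epsilon$ remains $O(\epsilon^{3/5})$ up to distances of order $\epsilon^{-1/5}$. Control at all distances has been obtained for defocusing interactions [8,9], or in two or more dimensions [10,11].

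In this paper, we derive bounds that are uniform in the distance, for localized perturbations of the focusing one-dimensional problem. They hold throughout the range of linear stability. We first treat the Lorentzian background of Ref. [4], keeping both nonlinear derivative terms. We then turn to general spectra in a Kerr medium, where the perturbation need not be small. Finally, we add third-order dispersion in the Hirota case.

Hang *et al.* [12] obtained the envelope equation for the four-state system. Without absorption and diffraction, which were also dropped from the dispersion relation of Ref. [4], it reads

$$
i\partial_zu+\partial_t^2u+2|u|^2u=i\left[d_1\partial_t(|u|^2u)+d_2u\,\partial_t|u|^2+d_3\partial_t^3u\right]. \tag{1}
$$

Here $d_1$, $d_2$ and $d_3$ measure nonlinear dispersion, delay in the nonlinear index, and third-order dispersion. We put $d_3=0$ until the last part of the paper.

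The correlation function $\gamma$ and the Wigner function $\rho$ are related by

$$
\gamma(t,t')=\langle u(t)u^*(t')\rangle=\int d\omega\,e^{-i\omega\tau}\rho(z,T,\omega),\qquad T=\tfrac12(t+t'),\quad \tau=t-t'. \tag{2}
$$

We regard $\gamma$ as a nonnegative operator on $L^2(\mathbb R)$ and write $D=i\partial_t$. The wave-kinetic equation of Ref. [4] follows on replacing $|u|^2$ by $I(t)=\gamma(t,t)$. In operator form it is

$$
i\partial_z\gamma=H\gamma-\gamma H^\dagger,\qquad H=D^2-2I+d_1ID+i(d_1+d_2)I_t . \tag{3}
$$

Thus $\gamma(z)=U\gamma(0)U^\dagger$, where $U(z)$ is the propagator of $iu_z=Hu$.

A spectrum $\rho_0(\omega)\ge0$ of intensity $I_0>0$ gives the stationary solution $\gamma_0=2\pi\rho_0(D)$. We set $Q=\gamma-\gamma_0$ and $n=I-I_0$. The symbol $\|\cdot\|$ denotes the $L^2$ norm of a function or the Hilbert–Schmidt (HS) norm of an operator, so that $\|Q\|^2=2\pi\iint|\rho-\rho_0|^2\,dT\,d\omega$. An operator is called causal if its kernel vanishes for $t<t'$. Constants $C$ never depend on $z$.

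We begin with the Lorentzian $\rho_0=I_0\Delta/[\pi(\omega^2+\Delta^2)]$, for which $\gamma_0=\sigma^2(D^2+\Delta^2)^{-1}$ with $\sigma^2=2\Delta I_0$. Modes $e^{iKz-i\Omega t}$ with $\Omega>0$ obey [4]

$$
K=-(2d_1+d_2)I_0\Omega+2i\Delta\Omega\pm\Omega\left[\Omega^2+(d_1+d_2)^2I_0^2-2(2+id_1\Delta)I_0\right]^{1/2}. \tag{4}
$$

Let $\beta=(d_1+2d_2)/2$, $\kappa=(3d_1+2d_2)/4$ and $\alpha=1-\beta\kappa I_0/2$. Then Eq. (4) has growing modes exactly for $\Omega^2<4(\alpha I_0-\Delta^2)$, so the background is strictly linearly stable when

$$
\Delta^2>\alpha I_0=I_0-\tfrac1{16}(d_1+2d_2)(3d_1+2d_2)I_0^2 . \tag{5}
$$

To go beyond linear theory, we define $A$, $X$ and $S$ by

$$
A=D+\kappa n+i\Delta,\qquad \gamma=\sigma^2A^{-1}(1+X)(A^{-1})^\dagger,\qquad S=\operatorname{tr}\left[X-\ln(1+X)\right]. \tag{6}
$$

We assume that $X(0)$ is HS and that $1+X(0)$ is positive and invertible. The quantity $S\ge0$ is the relative entropy of a Gaussian field with respect to the phase-modulated background. Our argument is of energy–Casimir type [13]. Relative entropy was used for the defocusing problem in Ref. [8], and the term $\kappa n$ is a gauge transformation of the kind familiar from derivative Schrödinger equations [14].

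Call a solution smooth if $n$ is continuously differentiable in $z$ with values in every Sobolev space $H^k(\mathbb R)$. Our first result is the following.

*For arbitrary $d_1$ and $d_2$, if (5) holds, there are constants $S_*>0$ and $C$ such that every smooth solution with $S(0)\le S_*$ satisfies*

$$
S(z)+\sup_t|I(z,t)-I_0|^2\le C\,S(0) \tag{7}
$$

*on its whole interval of existence.*

To prove this, we note that $1+X(z)=\tilde U[1+X(0)]\tilde U^\dagger$, where $\tilde U=A(z)UA(0)^{-1}$. The generator of $\tilde U$ is $\tilde H=H+([A,H]+iA_z)A^{-1}$, and

$$
[A,H]+iA_z=-i\beta n_tD-2in_t-\tfrac12\beta n_{tt}-id_1\kappa In_t+i\kappa n_z .
$$

Substituting $D=A-\kappa n-i\Delta$ gives

$$
\tilde H=(H-i\beta n_t)+rA^{-1},\qquad r=-\beta x_t+i\left[(\beta\kappa n-2-d_1\kappa I)n_t+\kappa n_z\right], \tag{8}
$$

where $x=n_t/2+\Delta n$. The operator $H-i\beta n_t$ is self-adjoint, which is the reason for our choice of $\kappa$. The operator $Z=rA^{-1}$ is HS, because

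$$
A^{-1}(t,s)=-i\theta(t-s)\exp\Big[-\Delta(t-s)+i\kappa\int_s^tn\Big].
$$

After the unitary motion generated by $H-i\beta n_t$ has been removed, $X$ obeys the ordinary differential equation $iX_z=Z(1+X)-(1+X)Z^\dagger$ in the HS class. Since $S$ is unitarily invariant, we obtain

$$
\sigma^2\frac{dS}{dz}=2\sigma^2\operatorname{Im}\operatorname{tr}(ZX)=2\operatorname{Im}\int rq\,dt,\qquad q(t)=\sigma^2\int A^{-1}(t,s)X(s,t)\,ds. \tag{9}
$$

The function $q$ is in $L^2$ by the Cauchy–Schwarz inequality, and it has a simple meaning. From Eq. (6),

$$
\gamma=I_0\exp\Big(-\Delta|\tau|+i\kappa\int_{t'}^tn\Big)+R,\qquad R=\sigma^2A^{-1}X(A^{-1})^\dagger .
$$

Hence $R(t,t)=n$, and $q$ is the diagonal value of $(-i\partial_{t'}+\kappa n-i\Delta)R$. With the current $j=i\partial_\tau Q|_{\tau=0}$, this gives

$$
q=y-ix,\qquad y=j+\kappa nI . \tag{10}
$$

The first derivatives of $Q$ are continuous in $\tau$ with values in $L^2(dT)$, so the kernel of Eq. (3) may be evaluated at $\tau=0$. The result is $n_z=2j_t+4\kappa In_t$, or

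$$
n_z=2y_t+2\kappa I_0n_t . \tag{11}
$$

In particular $y\in H^1$. Equations (8) and (11) yield $\operatorname{Im}r=2\kappa y_t-P''(n)n_t$, where $P(n)=\alpha n^2+\kappa(d_1-\beta)n^3/6$. The terms $xx_t$ and $yy_t$ in Eq. (9) integrate to zero, which leaves

$$
\sigma^2\frac{dS}{dz}=2\int P'(n)y_t\,dt=\int P'(n)n_z\,dt .
$$

We have thus found the conservation law

$$
\mathcal E=\sigma^2S-\int P(n)\,dt=\text{const}. \tag{12}
$$

Next, we show that $S$ controls the intensity. In terms of the regularized determinant, $S=-\ln\det_2(1+X)$. For HS operators one has [15]

$$
\det{}_2[(1+X)(1+Y)]=\det{}_2(1+X)\det{}_2(1+Y)\,e^{-\operatorname{tr}XY}.
$$

For $h\in L^2$, the operator $Y=hA^{-1}$ is causal and HS. It is therefore quasinilpotent, and $\det_2(1+Y)=1$. Since $(1+Y)(1+X)(1+Y^\dagger)$ is positive,

$$
0\le-\ln\det{}_2\left[(1+Y)(1+X)(1+Y^\dagger)\right]=S+\sigma^{-2}\int\left[2\operatorname{Re}(hq)+|h|^2I\right]dt .
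$$

Let $\nu=\sup_t|n|$ and choose $h=-q^*/(I_0+\nu)$. Using Eq. (10) and $\nu^2\le\|n\|\,\|n_t\|$, we find

$$
(I_0+\nu)\sigma^2S\ge\|x\|^2=\tfrac14\|n_t\|^2+\Delta^2\|n\|^2\ge\Delta\nu^2 . \tag{13}
$$

Thus $\nu^2\le CS$ for $S\le1$, and

$$
\int P(n)\,dt\le\frac{[\max(\alpha,0)+C\nu](I_0+\nu)}{\Delta^2}\,\sigma^2S,\qquad \Big|\int P(n)\,dt\Big|\le CS .
$$

By condition (5), there are $S_1>0$ and $\vartheta<1$ such that the fraction is at most $\vartheta$ whenever $S\le S_1$. For as long as $S\le S_1$, Eq. (12) gives $(1-\vartheta)\sigma^2S(z)\le\mathcal E\le CS(0)$. Since $S$ is continuous, it cannot reach $S_1$ if $S(0)$ is small enough. This proves Eq. (7).

The threshold cannot be lowered, because Eq. (4) has growing modes when the inequality (5) is reversed. We also note that a small $S$ is comparable to $\|X_0\|^2$, where $X_0=\sigma^{-2}(D+i\Delta)Q(D-i\Delta)$. Indeed, $1+X=(1+Y)(1+X_0)(1+Y^\dagger)$ with $Y=\kappa n(D+i\Delta)^{-1}$, while Eq. (10) and its analogue for $\kappa=0$ give $\|n\|\le C\min(\|X\|,\|X_0\|)$.

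We now consider the Kerr case $d_1=d_2=0$ with a general spectrum, which may be asymmetric or have several peaks. We assume only that $\Gamma(\tau)=\int\rho_0e^{-i\omega\tau}d\omega$ satisfies $\int(1+\tau^2)|\Gamma|\,d\tau<\infty$. Define

$$
m(\lambda)=\lambda+G(\lambda),\qquad G(\lambda)=\int\frac{\rho_0(\omega)\,d\omega}{\omega-\lambda}=i\int_0^\infty\Gamma(\tau)e^{i\lambda\tau}d\tau . \tag{14}
$$

In the half-plane $\operatorname{Im}\lambda\ge0$ we have $\operatorname{Im}m\ge0$, and $G$, $G'$, $G''$ are continuous and vanish at infinity. With $K=-2\lambda\Omega$, the dispersion relation [2,4] is $\mathcal D=0$, where

$$
\mathcal D(\lambda,\Omega)=\frac{m(\lambda+\Omega/2)-m(\lambda-\Omega/2)}{\Omega},\qquad \mathcal D(\lambda,0)=m'(\lambda). \tag{15}
$$

We specify solutions through the coherent density representation [16],

$$
\gamma(t,t')=\int d\omega\,e^{-i\omega\tau}a(t,\omega)a^*(t',\omega)+\sum_kv_k(t)v_k^*(t'). \tag{16}
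$$

A solution is called admissible if $b=(a-\sqrt{\rho_0},v)$ is continuous in $z$ with values in $H^2(\mathbb R;L^2\oplus\ell^2)$, and

$$
ia_z=(D^2+2\omega D-2n)a,\qquad iv_z=(D^2-2n)v .
$$

This class includes localized modulations of the background and added pulses, of any size. The linear part is unitary on $H^2$ and the nonlinearity is a polynomial in $b$. Picard iteration therefore gives a unique local solution, which continues for as long as $\|b\|_{H^2}$ is finite. Since $\rho_0$ is bounded, $Q$ is HS and is continuous in $z$ in that norm.

Our second result relates three properties of the spectrum.

*(i) The Penrose condition holds: $\mathcal D(\lambda,\Omega)\neq0$ for $\operatorname{Im}\lambda\ge0$ and all real $\Omega$.*

*(ii) The plane curve $m(\omega)$, $\omega\in\mathbb R$, does not intersect itself, and $m'(\omega)\ne0$.*

*(iii) All admissible solutions exist for all $z$, and there is a constant $C_*$, depending only on $\rho_0$, such that*

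$$
\|Q(z)\|\le C_*\|Q(0)\|\qquad\text{for all }z. \tag{17}
$$

*Properties (i) and (ii) are equivalent, and they imply (iii). If $\rho_0>0$ everywhere, all three are equivalent.*

Taking $\lambda$ real in (i) gives (ii). Conversely, assume (ii). The function $\zeta=1/(m+i)$ is continuous on the closed half-plane including infinity, holomorphic inside, and one-to-one on the boundary. By the Darboux–Picard theorem [17], such a function maps the closed half-plane one-to-one onto a closed Jordan domain. Hence $m$ is univalent and $m'$ has no zero, which is (i).

Univalence allows us to invert $m$ approximately by a rational function. As a function of $\zeta$, $1/m'$ is continuous on the Jordan domain, holomorphic inside, and equal to $1$ at $\zeta=0$. By Mergelyan's theorem [18], it is a uniform limit of polynomials $p(\zeta)$, and we may take $p(0)=1$.

We may also take $p'(0)=0$. To do so, subtract $p'(0)\zeta(1-i\zeta)^k$. This term tends uniformly to zero as $k\to\infty$, because $|1-i\zeta|=|m/(m+i)|<1$ except at $\zeta=0$. Integrating $F'(\mu)=p(1/(\mu+i))$ then produces no logarithm. We obtain a finite sum $F$ and a function $g$ such that

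$$
F(\mu)=\mu+\sum_{k\ge1}\frac{c_k}{(\mu+i)^k},\qquad F(m(\omega))=\omega+g(\omega),\qquad \sup_{\omega\in\mathbb R}|g'|\le\tfrac12 . \tag{18}
$$

Let $\Lambda=1+\sum_kk|c_k|$.

To connect $F$ with the dynamics, let $\gamma_+$ be the operator with kernel $\theta(t-t')\gamma(t,t')$, and set

$$
L=D+i\gamma_+ .
$$

This is the Lax operator of the vector nonlinear Schrödinger equation in its pseudodifferential form [19,20]. On the background it equals $L_0=m(D)$. The link between $m$ and conformal maps is known from the Benney equations [21]. The new step is to use $L$ to bound $Q$.

The kernels $\gamma$ and $\partial_T\gamma$ are continuous, and $[D^2,\cdot\,]$ acts on kernels as $-2\partial_T\partial_\tau$. Multiplying Eq. (3) by $\theta(\tau)$ therefore gives

$$
i\partial_z\gamma_+=[H,\gamma_+]+2n_t .
$$

Now $U$ is unitary. Put $B=UDU^\dagger$ and $W=B-D$. Since $[H,D]=2in_t$, we have $iW_z=[H,W]+2in_t$ with $W(0)=0$. Thus $i\gamma_+-W$ solves the homogeneous equation, so that $L(z)=UL(0)U^\dagger$. Equivalently,

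$$
L(z)=m(B)+E,\qquad E=iUQ_+(0)U^\dagger,\qquad \|E\|=\|Q(0)\|/\sqrt2 . \tag{19}
$$

It follows that $W=iQ_+(z)-E-[UG(D)U^\dagger-G(D)]$. The bracket is a Duhamel integral of $[n,G(D)]$, which is HS because $n$ and $G$ are in $L^2$. Hence $W$ is HS. We may then use the Birman–Solomyak inequality [22], valid for every complex Lipschitz function $f$:

$$
\|f(B)-f(D)\|\le\sup|f'|\;\|W\| . \tag{20}
$$

Both $L$ and $m(B)$ have nonnegative imaginary part, so $(L+i)^{-1}$ and $(m(B)+i)^{-1}$ are contractions. The resolvent identity gives $\|F(m(B))-F(L)\|\le\Lambda\|E\|$.

Moreover, $(L+i)^{-1}$ is causal. To see this, suppose that $(L+i)\psi$ vanishes for $t<s$, and let $\psi_s=\theta(s-t)\psi$. Then

$$
0=\operatorname{Im}\int_{-\infty}^s\psi^*(L+i)\psi\,dt=\tfrac12|\psi(s)|^2+\tfrac12(\psi_s,\gamma\psi_s)+\|\psi_s\|^2,
$$

so $\psi_s=0$. The same holds for $L_0$. Consequently $F(L)-F(L_0)$ is a causal HS operator.

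By Eq. (18),

$$
W+g(B)-g(D)=\left[F(m(B))-F(L)\right]+\left[F(L)-F(L_0)\right].
$$

We restrict all kernels to $t<t'$. The last bracket drops out, while the self-adjoint operator $W$ keeps the norm $\|W\|/\sqrt2$. With Eq. (20), this yields

$$
\frac{\|W\|}{\sqrt2}\le\frac{\|W\|}2+\frac{\Lambda\|Q(0)\|}{\sqrt2}.
$$

Finally, $Q(z)=UQ(0)U^\dagger+2\pi[\rho_0(B)-\rho_0(D)]$. A second use of Eq. (20) gives the bound (17) on the interval of existence, with

$$
C_*=1+2\pi(2+\sqrt2)\,\Lambda\sup|\rho_0'| . \tag{21}
$$

No smallness of $Q$ has been used.

We next show that the solution exists for all $z$, by a logarithmic argument of Brezis–Gallouët type [23]. In this step the constants may depend on the initial data. Let $l=\ln(e+\|b\|_{H^2})$. The usual product estimate in $H^2$ and the bound $|b|\le\sqrt I+\sqrt{I_0}$ give $|l_z|\le C(1+\nu)$, where again $\nu=\sup_t|n|$.

Suppose that $l$ first reaches the integer $k$ at $z_k$, and that $h=z_{k+1}-z_k\le1$. On $[z_k,z_{k+1}]$, define

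$$
J_1=\int(1+\nu)\,dz,\qquad J_2^2=\int\big\||D|^{1/2}n\big\|^2dz .
$$

Then $1\le CJ_1$. Splitting the Fourier integral of $n$ at $|\Omega|=e^{\pm Cl}$ gives $\nu\le C(1+\sqrt l\,\||D|^{1/2}n\|)$, and hence

$$
J_1\le C(h+\sqrt{hk}\,J_2).
$$

For free evolution of $Q$, Plancherel's theorem in $z$ shows that $\int_{\mathbb R}\||D|^{1/2}n\|^2dz$ is a constant multiple of $\|Q\|^2$ (cf. Refs. [6,9]). We apply this to the Duhamel formula for

$$
iQ_z=[D^2,Q]-2[n,Q]-2[n,\gamma_0].
$$

Here $\|[n,Q]\|\le C\nu$ by Eq. (17). Also $\|[n,\gamma_0]\|\le C\||D|^{1/2}n\|$, because $|e^{i\Omega\tau}-1|^2\le2|\Omega\tau|$. Therefore

$$
J_2\le C(1+J_1+\sqrt h\,J_2).
$$

If $hk$ is small, these inequalities give $J_1\le C\sqrt{hk}$, in contradiction with $1\le CJ_1$. Thus $z_{k+1}-z_k\ge1/(Ck)$, and $z_k\to\infty$. Negative $z$ is treated in the same way, and (iii) follows.

For the converse, assume (iii) and $\rho_0>0$. The solution depends smoothly on $b(0)$, so the linearized equation inherits the bound (17). Its Fourier component with frequency $\Omega>0$ obeys

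$$
if_z=2\Omega\Big[\omega f+\rho_\Omega\int f\,d\omega'\Big],\qquad \rho_\Omega(\omega)=\frac{\rho_0(\omega+\Omega/2)-\rho_0(\omega-\Omega/2)}{\Omega}.
$$

Since $\rho_0>0$, Eq. (16) can produce any continuous, compactly supported initial value $f_0(\omega)$. Concentrating the data near one $\Omega$ gives $\|f(z)\|\le C_*\|f_0\|$.

For $\eta=\operatorname{Im}\lambda>0$, the transform $\tilde f=2\Omega\int_0^\infty e^{2i\Omega\lambda z}f\,dz$ thus satisfies $\|\tilde f\|\le C_*\|f_0\|/\eta$. It also satisfies

$$
\mathcal D(\lambda,\Omega)\Big[\tilde f+\frac{if_0}{\omega-\lambda}\Big]=\frac{i\rho_\Omega}{\omega-\lambda}\int\frac{f_0\,d\omega'}{\omega'-\lambda},
$$

first for large $\eta$ and then, by analyticity, for all $\eta>0$. Maximizing over $f_0$ gives

$$
|\mathcal D(\lambda,\Omega)|\ge\frac{\sqrt{\pi\eta}}{C_*+1}\,\Big\|\frac{\rho_\Omega}{\omega-\lambda}\Big\| . \tag{22}
$$

This extends to $\Omega=0$ by continuity, and $\mathcal D$ is even in $\Omega$. As $\rho_\Omega$ is not identically zero, there is no root with $\eta>0$. At a real root we would have $|\mathcal D|=O(\eta)$, since $G''$ is bounded, and this also contradicts Eq. (22). This proves (i).

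As an example, let $\Gamma\ge0$. Then $|G'|\le\int_0^\infty\tau\Gamma\,d\tau$, and (ii) holds when this integral is less than $1$. Otherwise $m'$ vanishes at some $\lambda=i\eta$ with $\eta\ge0$. For the Lorentzian, and for the Gaussian of variance $\Delta^2$, the integral equals $I_0/\Delta^2$. For these spectra, Eq. (17) therefore holds if and only if $\Delta^2>I_0$. If $\Delta^2\ge2I_0$, one can take $F(\mu)=\mu$, and Eq. (21) gives $C_*<4.5$.

The Lax operator also bounds the peak intensity. With $\gamma_-=\gamma_+^\dagger$, the operator

$$
\Theta=L^\dagger L-LL^\dagger=i[D,Q]+[\gamma_-,\gamma_+]
$$

evolves by unitary conjugation, so its trace norm $\|\Theta\|_1$ is conserved. Its kernel is continuous, with diagonal

$$
\Theta(t,t)=\partial_t(M-I),\qquad M(t)=\iint_{s>t>s'}|\gamma(s,s')|^2ds\,ds' .
$$

As $t\to\pm\infty$, $M$ tends to $M_0=\int_0^\infty\tau|\Gamma|^2d\tau$ and $n$ tends to zero. Since $\int|\Theta(t,t)|\,dt\le\|\Theta\|_1$, we have $|n-(M-M_0)|\le\|\Theta\|_1/2$. Also $|\sqrt M-\sqrt{M_0}|\le\|Q\|/\sqrt2$. Under the Penrose condition, we conclude that

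$$
\sup_{z,t}|I-I_0|\le\tfrac12\|\Theta(0)\|_1+\sqrt{2M_0}\,C_*\|Q(0)\|+\tfrac12C_*^2\|Q(0)\|^2 . \tag{23}
$$

Because $G(D)(1+|t|)^{-1}$ is HS,

$$
\|\Theta(0)\|_1\le\|[D,Q(0)]\|_1+C\|(1+|t|)Q(0)\|+\|Q(0)\|^2 .
$$

A weak, smooth and localized perturbation thus never produces a large peak in $I$.

Third-order dispersion can be included in the Hirota case $d_1=-d_2=6d_3$, provided that Eq. (1) is closed by Gaussian statistics [3] rather than by $|u|^2\to I$. Absorbing a factor of $2$ into $\gamma$, this closure gives Eq. (3) with the self-adjoint operator

$$
H=D^2-2I+id_3\mathcal A,\qquad \mathcal A=\partial_t^3+3I\partial_t+3w,\qquad w=\partial_t\gamma(t,t')|_{t'=t}. \tag{24}
$$

Let $\rho_0$ and $Q$ be Schwartz functions. Differentiating the step function yields

$$
[\mathcal A,\gamma_+]-[\mathcal A,\gamma]_+=3I_t\partial_t+3w_t=-[\mathcal A,\partial_t],
$$

so Eq. (19) still holds. The new commutator $[n\partial_t,G(D)]$ is HS, since $n\in H^1$ and both $G$ and $(\omega G)'$ are in $L^2$. Hence $W$ is again HS, and the derivation of Eq. (21) applies unchanged. Under (ii), the bound (17) holds with the same constant for as long as $Q$ remains a Schwartz function.

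In conclusion, we have shown that spectral broadening stabilizes the wave-kinetic equation at the nonlinear level, uniformly in the propagation distance. For a Lorentzian spectrum and arbitrary $d_1$ and $d_2$, this happens as soon as the linear threshold (5) is exceeded. In a Kerr medium it happens for every Penrose-stable spectrum in our class and for admissible perturbations of any size, so a localized disturbance cannot trigger a runaway instability. We have proved global existence only in the Kerr case; with derivative terms, the bounds hold while the solution is smooth. Absorption, periodic perturbations, and third-order dispersion outside the Gaussian-closed Hirota case are not covered.

---

[1] M. Soljacic, M. Segev, T. Coskun, D. N. Christodoulides, and A. Vishwanath, Phys. Rev. Lett. **84**, 467 (2000).

[2] B. Hall, M. Lisak, D. Anderson, R. Fedele, and V. E. Semenov, Phys. Rev. E **65**, 035602 (2002).

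[3] I. E. Alber, Proc. R. Soc. London A **363**, 525 (1978).

[4] M. Marklund, P. K. Shukla, R. Bingham, and J. T. Mendonça, arXiv:nlin/0611029 (2006).

[5] A.-T. Assaubay, A. J. Castro, and A. A. Valido, arXiv:1910.11045.

[6] A. G. Athanassoulis, G. A. Athanassoulis, M. Ptashnyk, and T. Sapsis, arXiv:1808.05191.

[7] A. Athanassoulis, arXiv:2604.16998 (2026).

[8] M. Lewin and J. Sabin, Commun. Math. Phys. **334**, 117 (2015).

[9] T. Chen, Y. Hong, and N. Pavlović, arXiv:1512.04674.

[10] C. Collot and A.-S. de Suzzoni, arXiv:2007.00472.

[11] A. Borie, S. Hadama, and J. Sabin, arXiv:2504.19552.

[12] C. Hang, G. Huang, and L. Deng, Phys. Rev. E **73**, 036607 (2006).

[13] D. D. Holm, J. E. Marsden, T. Ratiu, and A. Weinstein, Phys. Rep. **123**, 1 (1985).

[14] N. Hayashi and T. Ozawa, Physica D **55**, 14 (1992).

[15] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, Providence, 2005), Chap. 9.

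[16] D. N. Christodoulides, T. H. Coskun, M. Mitchell, and M. Segev, Phys. Rev. Lett. **78**, 646 (1997).

[17] R. B. Burckel, *An Introduction to Classical Complex Analysis*, Vol. 1 (Birkhäuser, Basel, 1979).

[18] W. Rudin, *Real and Complex Analysis*, 3rd ed. (McGraw-Hill, New York, 1987), Chap. 20.

[19] V. E. Zakharov, Funct. Anal. Appl. **14**, 89 (1980).

[20] B. Konopelchenko, J. Sidorenko, and W. Strampp, Phys. Lett. A **157**, 17 (1991).

[21] J. Gibbons and S. P. Tsarev, Phys. Lett. A **258**, 263 (1999).

[22] M. Sh. Birman and M. Solomyak, Integr. Equ. Oper. Theory **47**, 131 (2003).

[23] H. Brezis and T. Gallouët, Nonlinear Anal. **4**, 677 (1980).
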